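\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gbar}{\overline{\mathbb{G}}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Direct and Inverse Estimates for Nonlinear Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hangelbroek and Ron showed that $N$ Gaussians with free centers and tension
parameters approximate a function in $L_p(\R^d)$ with error $O(N^{-s/d})$,
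provided it has smoothness $s$ in $L_\tau$, $1/\tau=s/d+1/p$, with a
sufficiently small fine index $q$. We find the exact range of $q$ in every
dimension. In the uniform norm, their condition $q\le(1+s/d)^{-1}$ is replaced
by $q\le\min(1,d/s)$. In one dimension we also prove the converse of their
theorem. Every linear combination $g$ of $N$ Gaussians satisfies the Bernstein
inequality $|g|_{B^s_{\tau,\tau}}\le CN^s\|g\|_p$ for $1<p\le\infty$, and the
Hardy space version for $p\le1$ holds exactly when $1/p$ is not an integer.
This settles a problem of Petrushev in the only dimension where it remained
open, and it identifies the functions that Gaussians approximate at a given
rate. The main tool is a structure theorem: a real combination of $N$
univariate Gaussians is, up to sign and a fixed factor, log-concave on each of
$O(N)$ intervals that cover the line.
\end{abstract}
\maketitle

\section{Introduction}
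\subsection{Approximation by Gaussian Networks}
This article concerns the error $E_N(f)_p:=\inf_{g\in\G_N}\|f-g\|_p$ of
approximation on $\R^d$ from the set of Gaussian networks
$$\G_N:=\Bigl\{\sum_{j=1}^N A_j\exp\bigl(-|\cdot-c_j|^2/\sigma_j^2\bigr):\
A_j\in\mathbb{C},\ c_j\in\R^d,\ \sigma_j>0\Bigr\},\qquad \G_0:=\{0\}.$$
The coefficients, the centers and the tension parameters are all unrestricted.
We ask which functions can be approximated at a prescribed rate.

Building on work of DeVore and Ron \cite{DR}, Hangelbroek and Ron \cite{HR}
gave a sufficient condition. Let $s>0$ and
\begin{equation}\label{line}
1/\tau=s/d+1/p .
\end{equation}
They proved that $E_N(f)_p=O(N^{-s/d})$ if $1\le p<\infty$ and $f$ is in the
Triebel--Lizorkin space $F^s_{\tau,q}$, or if $p=\infty$ and $f$ is in the
Besov space $B^s_{\tau,q}$. In both cases $q=(1+s/d)^{-1}$. Hamm and Ledford
\cite{HL} extended these theorems to other kernels, with the same hypotheses
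on $f$. Two questions arise: how far can $q$ be increased, and is smoothness
necessary for the rate?

For $p<\infty$, Kyriazis and Petrushev \cite{KP} had obtained the rate on
$B^s_{\tau,\tau}$, and interpolation then removes the restriction on $q$ in
$F^s_{\tau,q}$. Their method uses unconditional bases and does not cover the
uniform norm. We prove, in every dimension, that
$$E_N(f)_\infty\le CN^{-s/d}|f|_{B^s_{d/s,q}}\quad\text{for all $f$ and $N$}
\qquad\Longleftrightarrow\qquad q\le\min(1,d/s).$$
We also find the exact order of the worst-case error for every $p\ge1$ and $q$.

The second question is harder, because the terms of a network may have huge
coefficients and cancel almost completely. It leads to the Bernstein inequality
\begin{equation}\label{bern}
|g|_{B^s_{\tau,\tau}}\le CN^{s/d}\|g\|_p,\qquad g\in\G_N .
\end{equation}
Petrushev \cite[Problem 3]{P01} asked whether \eqref{bern} holds for
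$1<p<\infty$. Kyriazis and Petrushev \cite[(5.1)]{KP} extended the question to
$p\le1$, with the Hardy space $H_p$ in place of $L_p$. Inequalities of this
type are known for univariate rational functions \cite{Pek} and free-knot
splines \cite{P88}. For Gaussians of one common tension, Erd\'elyi \cite{E}
bounded the $L_p$ norms of derivatives. Recently Nielsen \cite{N} disproved
\eqref{bern} for every $d\ge2$. For $d=1$ he showed that the factor $N^s$ could
not be lowered, and he recorded the inequality itself as open.

We prove \eqref{bern} for $d=1$, all $s>0$ and all $1<p\le\infty$. The $H_p$
version turns out to hold if and only if $1/p$ is not an integer. (The same
exponents are exceptional for rational functions \cite{PS}.) As a consequence,
the theorem of Hangelbroek and Ron becomes an equivalence on the line. If
$1<p<\infty$ and $s>0$, or $p=\infty$ and $s>1$, then
$$\sum_{N\ge1}\frac{\bigl(N^sE_N(f)_p\bigr)^\tau}{N}<\infty
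\quad\Longleftrightarrow\quad f\in B^s_{\tau,\tau},$$
and $E_N(f)_p=O(N^{-s})$ if and only if the $L_p$-normalized wavelet
coefficients of $f$ lie in weak $\ell_\tau$. We describe the univariate
approximation classes for all other $p$ and $s$ as well. Nielsen's theorem
rules out the corresponding norm equivalence when $d\ge2$, and we do not offer
a description of the classes in that case.

\subsection{The Methodology}
For the direct estimate we first approximate by B-splines, keeping control of
the coefficients. In the uniform norm this is done by pushing the error to finer
levels, a technique that goes back to DeVore, Petrushev and Yu \cite{DPY}; see
also Dahmen and Petrushev \cite{DP}. Each B-spline is then replaced by a fixed
number of Gaussians, as in \cite{KP}. The replacement error is small in the
smoothness norm, so the procedure can be repeated on it.

For the inverse estimate we regard a univariate network as the final state of a
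solution of the heat equation with $N$ point sources. Kalai, Moitra and Valiant
\cite{KMV} used the heat equation to count the zeros of such a function. We need
more than a count of zeros. After discretizing, we run a random walk backward
in time, weighted by the solution (a Doob transform), so that it keeps to a
region of one sign. The expected number of sources that the walk passes on its
left is a monotone function of the starting point, with total variation $O(N)$.
Where this function varies little, the solution is nearly log-concave. Applied
to a high derivative of the network, this gives a good piecewise polynomial
approximation, and \eqref{bern} follows for $1<p<\infty$. For $p=\infty$ we use
the same walk to show that a network pays for each scale over which it imitates
a jump.

\subsection{Organization}
Section 2 treats the approximation of B-spline expansions. Section 3 contains
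the direct estimate, Theorem \ref{direct}, and its sharpness, Theorem
\ref{sharp}. From Section 4 on, $d=1$. That section proves the structure
theorem, Theorem \ref{shape}. The Bernstein inequalities are Theorem
\ref{bern_p} in Section 5 and Theorem \ref{bern_inf} in Section 6. The
approximation classes are identified in Section 7, Theorem \ref{classes}.

\subsection{Notation and Background}
For a cube $I=c(I)+[0,\ell(I)]^d$ and a function $u$ we write
$u_I:=u((\cdot-c(I))/\ell(I))$. The dyadic cubes of side $2^j$ form $\D_j$, and
$\D:=\bigcup_j\D_j$. Constants $C,c>0$ depend only on $d$ and on the exponents
and polynomial degrees in use. Approximands are taken from $L_p$, and from
$C_0$ when $p=\infty$.

As in \cite{HR}, $(\psi_I)_{I\in\D}$ is a real tensor-product Meyer wavelet
system, and the $2^d-1$ genders are suppressed from the notation. With $p$ fixed
by the context, put
$$\lambda_I(f):=|I|^{-1}\int f\psi_I,\qquad a_I:=|I|^{1/p}|\lambda_I(f)|,\qquad
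A_j(f):=\Bigl(\sum_{I\in\D_j}a_I^\tau\Bigr)^{1/\tau},$$
and let $(a_n^*)_{n\ge1}$ be the nonincreasing rearrangement of $(a_I)$. The
exponents $s,\tau,p$ are related by \eqref{line}. We use the seminorms
\begin{gather*}
|f|_{B^s_{\tau,q}}:=\|(A_j(f))_j\|_{\ell_q},\qquad
|f|_{F^s_{\tau,q}}:=\Bigl\|\,\bigl\|(|I|^{-s/d}\lambda_I(f)\chi_I)_I\bigr\|_{\ell_q}\Bigr\|_\tau,\\
|f|_{\tau,r}:=\|(n^{1/\tau-1/r}a_n^*)_n\|_{\ell_r}.
\end{gather*}
Thus $|f|_{\tau,\tau}=|f|_{B^s_{\tau,\tau}}$, and $|f|_{\tau,\infty}$ is the weak
$\ell_\tau$ norm of $(a_I)$. The first two are equivalent to the usual
homogeneous Besov and Triebel--Lizorkin seminorms \cite{FJW}. A tempered
distribution whose wavelet coefficients all vanish is a polynomial. Hence the
wavelet series of $f$ has sum $f$ whenever it converges in $L_p$.

\section{Gaussian Approximation of B-spline Expansions}
Throughout this section $0<p\le\infty$, $0<\tau\le1$, $\tau<p$, and
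$\alpha:=1/\tau-1/p$.

\subsection{B-spline expansions}
Fix an integer $m>d/\tau$. Let $\varphi\in C^m$ be the tensor-product cardinal
B-spline supported on $[0,m+2]^d$. Then $\varphi\ge0$,
$\sum_{I\in\D_j}\varphi_I=1$, and for $I'\in\D_{j+1}$,
\begin{equation}\label{refine}
\varphi_{I'}=\sum_{I\in\D_j}w(I,I')\varphi_I,\qquad w\ge0,\qquad
\sum_{I'\in\D_{j+1}}w(I,I')=1.
\end{equation}
Here $w(I,I')=0$ unless $\supp\varphi_I\subset\supp\varphi_{I'}$. Define
$$\|f\|_{\B_\tau}:=\inf\Bigl\{\Bigl(\sum_I(|I|^{1/p}|b_I|)^\tau\Bigr)^{1/\tau}:\
f=\sum_{I\in\D}b_I\varphi_I\Bigr\}.$$
The series converge in $L_p$, we have $\|f\|_p\le C\|f\|_{\B_\tau}$, and
$\|\cdot\|_{\B_\tau}^\tau$ is countably subadditive. For $p<\infty$ and finite
$\Lambda\subset\D$ we have the familiar estimate (cf.\ \cite{Te})
\begin{equation}\label{demo}
\Bigl\|\sum_{I\in\Lambda}|I|^{-1/p}\varphi_I\Bigr\|_p\le C(\#\Lambda)^{1/p}.
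\end{equation}
Indeed, at each point the sum is dominated by a geometric series, so its $p$th
power is at most $C\sum_{I\in\Lambda}|I|^{-1}\chi_{\supp\varphi_I}$.

\begin{lemma}\label{smooth}
Let $\|u\|_*:=\max_{|\nu|\le m}\sup_x(1+|x|)^m|D^\nu u(x)|$. Then
$\|u_I\|_{\B_\tau}\le C|I|^{1/p}\|u\|_*$ for $u\in C^m$ and $I\in\D$.
\end{lemma}
\begin{proof}
Let $\|u\|_*=1$. Let $Q_j$ be a standard quasi-interpolating projector onto the
splines $\sum_{J\in\D_{-j}}b_J\varphi_J$, whose $J$th coefficient is bounded by
$C\sup_{\supp\varphi_J}|u|$ \cite[Ch.~5]{DL}. Polynomial reproduction gives
$|u-Q_ju|\le C2^{-jm}(1+|\cdot|)^{-m}$ for $j\ge0$. Therefore
$$u=Q_0u+\sum_{j\ge1}Q_j(u-Q_{j-1}u)=\sum_{\ell(J)\le1}b_J\varphi_J,\qquad
|b_J|\le C\ell(J)^m(1+|c(J)|)^{-m}.$$
Since $m\tau>d$, we get $\sum|b_J|^\tau\le C$. Finally, for $\ell(J)\le1$ we have
$(\varphi_J)_I=\varphi_{J'}$ with $J'$ dyadic and $|J'|\le|I|$.
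\end{proof}

\subsection{Approximation using finitely many B-splines}
\begin{lemma}\label{push}
If $\|f\|_{\B_\tau}\le1$ and $N\ge1$, there is a sum $S=\sum c_I\varphi_I$ of at
most $CN$ terms with $\sum(|I|^{1/p}|c_I|)^\tau\le C$ and
$\|f-S\|_p\le CN^{-\alpha}$.
\end{lemma}
\begin{proof}
We may assume $f=\sum b_I\varphi_I$ with $\sum(|I|^{1/p}|b_I|)^\tau\le1$. Let
$\eps:=N^{-1/\tau}$. Put into $S$ the terms with $|I|^{1/p}|b_I|>\eps$; there
are at most $N$. If $p<\infty$ this suffices. At most $2^{(i+1)\tau}N$ terms have
$2^{-i-1}\eps<|I|^{1/p}|b_I|\le2^{-i}\eps$. By \eqref{demo} their sum has norm at
most $C2^{-i(1-\tau/p)}N^{-\alpha}$, and we add these bounds over $i\ge0$.

Let $p=\infty$. The remaining coefficients satisfy $|b_I|\le\eps$ and
$\sum|b_I|\le\eps^{1-\tau}=N\eps$. At the cost of an error $\eps$, we may assume
that there are finitely many, on levels $j_0\le j\le j_1$. For $Q\in\D_j$ put
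$$\Nb(Q):=\{I\in\D_j:Q\subset\supp\varphi_I\},\qquad
\mu_Q:=\sum_{I\in\Nb(Q)}|b_I| .$$
Then $\sum_Q\mu_Q\le CN\eps$. Working upward from level $j_0$, let $v_Q$ be
$\mu_Q$ plus the sum of $v_{Q'}$ over the unmarked children $Q'$ of $Q$, and
\emph{mark} $Q$ if $v_Q>\eps$. Each $\mu_Q$ enters the value $v$ of at most one
marked cube, so at most $CN$ cubes are marked. Let $\Lambda$ be the union of the
sets $\Nb(Q)$ over the marked cubes.

Now work downward, starting from $\rho_I:=0$ on level $j_1+1$. On each level form
$b_I+\sum_{I'}w(I,I')\rho_{I'}$. If $I\in\Lambda$, call this number $c_I$ and set
$\rho_I:=0$. Otherwise call it $\rho_I$. By \eqref{refine},
$$\sum b_I\varphi_I=\sum_{I\in\Lambda}c_I\varphi_I+\sum_{I\in\D_{j_0}}\rho_I\varphi_I .$$
Let $u_Q:=\max_{I\in\Nb(Q)}|\rho_I|$, and let $\widehat Q$ be the parent of $Q$.
If $I\in\Nb(Q)$ and $w(I,I')\ne0$, then $I'\in\Nb(\widehat Q)$. Hence
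$u_Q\le\mu_Q+u_{\widehat Q}$, while $u_Q=0$ if $Q$ is marked. So a nonzero $u_Q$ is
bounded by the sum of $\mu$ over a chain of consecutive unmarked cubes
$Q\subset\dots\subset Q^*$. That sum is at most $v_{Q^*}\le\eps$. Thus all
$|\rho_I|\le\eps$ and all $|c_I|\le2\eps$. Adding $\sum_\Lambda c_I\varphi_I$ to
$S$, we obtain $\|f-S\|_\infty\le2\eps$ and
$\sum_\Lambda|c_I|^\tau\le CN\eps^\tau=C$.
\end{proof}

\subsection{Approximation using finitely many Gaussians}
\begin{proposition}\label{jackson}
For $N\ge1$ we have $E_N(f)_p\le CN^{-\alpha}\|f\|_{\B_\tau}$.
\end{proposition}
\begin{proof}
Let $e_n:=\sup\{E_n(f)_p:\|f\|_{\B_\tau}\le1\}$, a bounded nonincreasing sequence.
The convolutions of $\varphi$ with narrow Gaussians of integral one tend to
$\varphi$ in the norm $\|\cdot\|_*$. Each convolution is the limit of its Riemann
sums in the same norm. So for every $\theta>0$ there are $M$ and $G\in\G_M$ with
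$\|\varphi-G\|_*\le\theta$.

Given $\|f\|_{\B_\tau}\le1$ and $n\ge1$, Lemma \ref{push} provides $S$ with at
most $n$ terms and error $Cn^{-\alpha}$. Write
$$f=(f-S)+\sum c_IG_I+\sum c_I(\varphi-G)_I .$$
The middle sum is in $\G_{Mn}$. By Lemma \ref{smooth}, the last has
$\B_\tau$-norm at most $C\theta$. Hence
$e_{2Mn}\le C_1n^{-\alpha}+C_1\theta e_{Mn}$, where $C_1$ does not depend on
$\theta$. Choose $\theta$ with $C_1\theta\le2^{-\alpha-1}$. By induction,
$2^{j\alpha}e_{2^jM}$ is bounded in $j$.
\end{proof}

\section{Nonlinear Approximation in $L_p$, $1\le p\le\infty$}
\subsection{The Direct Estimate}
We now pass to wavelet expansions. The case $p<\infty$ of the next theorem is,
in substance, a consequence of \cite{KP}. We include it because we need it later.

\begin{theorem}\label{direct}
Let $d\ge1$, $1\le p\le\infty$, $s>0$ and $N\ge1$.
\begin{enumerate}
\item[(a)] If $p<\infty$, or if $p=\infty$ and $s>d$, then
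$E_N(f)_p\le CN^{-s/d}|f|_{\tau,\infty}$. Moreover,
$|f|_{\tau,\infty}\le C\min(|f|_{B^s_{\tau,\tau}},|f|_{F^s_{\tau,\infty}})$.
\item[(b)] If $p=\infty$ and $s\le d$, then
$E_N(f)_\infty\le CN^{-s/d}|f|_{B^s_{\tau,1}}$.
\end{enumerate}
In both cases $\|f\|_p$ is at most a constant times the seminorm in the estimate.
\end{theorem}
\begin{proof}
Lemma \ref{smooth}, applied to $\psi$, and Proposition \ref{jackson} give
\begin{equation}\label{small}
E_N(f)_p\le CN^{1/p-1/\rho}\|(a_I)\|_{\ell_\rho}\qquad(\rho\le1,\ \rho<p).
\end{equation}

(a) Let $a_n^*\le n^{-1/\tau}$ and fix $\rho<\min(\tau,1)$. The $N$ largest $a_I$
have $\ell_\rho$ norm at most $CN^{1/\rho-1/\tau}$. By \eqref{small}, that part of
the expansion is approximated from $\G_N$ with error $CN^{-s/d}$.

If $p<\infty$, we discard the rest. Since
$|\psi|\le C\sum_{k\in\Z^d}(1+|k|)^{-d-1}\varphi(\cdot-k)$, estimate \eqref{demo}
also holds for $|\psi_I|$. So the terms with $2^iN<n\le2^{i+1}N$ contribute at
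most $C(2^iN)^{-s/d}$, which we sum over $i\ge0$. If $p=\infty$, then $\tau<1$,
and the remaining coefficients have $\ell_1$ norm at most $CN^{1-1/\tau}$. By
\eqref{small} with $\rho=1$, another $N$ Gaussians approximate the rest with
error $CN^{-s/d}$. The same estimates show that the series converges and that
$\|f\|_p\le C$. The first assertion follows on halving $N$.

Clearly $|f|_{\tau,\infty}\le|f|_{\tau,\tau}$. If $\Lambda$ is a finite set on
which $a_I>t$, then pointwise
$$t^\tau\sum_{I\in\Lambda}|I|^{-1}\chi_I\le Ct^\tau\max_{I\in\Lambda}|I|^{-1}\chi_I
\le C\sup_I\bigl(|I|^{-s/d}|\lambda_I(f)|\chi_I\bigr)^\tau .$$
Integrating gives $t^\tau\#\Lambda\le C|f|^\tau_{F^s_{\tau,\infty}}$.

(b) Here $\tau\ge1$. Let $\sum_jA_j(f)=1$ and $t:=N^{-1/\tau}$. Since
$\sum_{I\in\D_j}|\psi_I|\le C$, the series converges uniformly and
$\|f\|_\infty\le C$. For the same reason, the terms with $I\in\D_j$ and
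$a_I\le tA_j(f)$, taken over all $j$, have a sum bounded by $Ct$. The other
coefficients have $\ell_1$ norm at most
$\sum_jA_j(f)^\tau(tA_j(f))^{1-\tau}=t^{1-\tau}$. By \eqref{small}, their part is
approximated with error $Ct^{1-\tau}/N=Ct$.
\end{proof}

\subsection{Sharpness}
\begin{theorem}\label{sharp}
Let $1\le p\le\infty$, $s>0$, $0<q\le\infty$, and
$e_N:=\sup\{E_N(f)_p:|f|_{B^s_{\tau,q}}\le1\}$. If $q<p<\infty$, or if $p=\infty$
and $q\le1$, then
$$e_N\sim N^{-\min(s/d,\ 1/q-1/p)}.$$
In all other cases $\inf_Ne_N>0$. The rate $N^{-s/d}$ cannot be improved on any
space $F^s_{\tau,q}$.
\end{theorem}
\begin{proof}
For $q\le\tau$ the upper bound is Theorem \ref{direct}. For $q>\tau$ we have
$\|(a_I)\|_{\ell_q}\le|f|_{B^s_{\tau,q}}$, and we apply that theorem with $q$ in
place of $\tau$.

Let $g\in\G_N$ and $n:=80N$. On any line, $\operatorname{Re}g$ is a univariate
network. By Theorem \ref{shape}(a) below, whose proof is independent of this
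section, it takes both signs on at most half of any $n$ disjoint intervals.

First take $f=\sum_{i=1}^n\psi(\cdot-iR\mathbf{e}_1)$, where the mother wavelet
$\psi$ oscillates in the first variable and $R$ is a large integer. All the
seminorms $B^s_{\tau,q}$ and $F^s_{\tau,q}$ of $f$ equal $n^{1/\tau}$. On a fixed
tube of lines parallel to $\mathbf{e}_1$, each of the $n$ bumps exceeds $c$ and
falls below $-c$ on sets of length at least $c$. Hence $\|f-g\|_p\ge cn^{1/p}$,
which gives the lower bound $cN^{-s/d}$.

Next let $u\ne0$ be smooth, real and radial, supported in $1<|x|<2$, with
$\int u=0$. Then $A_j(u)\le C2^{-|j|}$, so
$f=\sum_{i=1}^n2^{id/p}u(2^i\cdot)$ satisfies $|f|_{B^s_{\tau,q}}\le Cn^{1/q}$.
Every ray from the origin crosses all $n$ annuli, and $f$ takes both signs in
each. Integration in polar coordinates gives $\|f-g\|_p\ge cn^{1/p}$. Hence
$e_N\ge cN^{1/p-1/q}$.

Finally let $p=\infty$ and $q>1$. Sums of nested wavelets, one per level, give
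real functions of seminorm one and arbitrarily large uniform norm. Placing $2n$
distant translates of such a function along a line, with alternating signs,
shows that $e_N=\infty$.
\end{proof}

\section{The Shape of a Univariate Gaussian Network}
From now on $d=1$, and $\Gbar_N$ denotes the uniform closure of $\G_N$. Real and
imaginary parts of elements of $\G_N$ are in $\G_N$. Difference quotients show
that $g^{(k)}\in\Gbar_{(k+1)N}$ for $g\in\G_N$.

\subsection{The heat equation on a lattice}
A \emph{site} is a pair of integers $(t,x)$ with $t\ge0$ and $t+x$ even. Time $t$
runs backward. Let $F$ be a real function on the sites such that $F_t=0$ for
large $t$ and
\begin{equation}\label{heat}
F_t(x)=\tfrac12\bigl(F_{t+1}(x-1)+F_{t+1}(x+1)\bigr)
\end{equation}
except at $N$ or fewer sites, the \emph{sources}. Intervals $[x,z]$ at time $t$
are understood to consist of sites.

We define transition probabilities $\pi_t(x,x')$ for $x'=x\pm1$. If $(t,x)$ is not
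a source and $\epsilon:=\operatorname{sign}F_t(x)\ne0$, let $\pi_t(x,x')$ be
proportional to $(\epsilon F_{t+1}(x'))_+$. By \eqref{heat}, these two numbers add
up to at least $2|F_t(x)|$. So at such a site
\begin{equation}\label{trans}
\pi_t(x,x')\,|F_t(x)|\le\tfrac12(\epsilon F_{t+1}(x'))_+ .
\end{equation}
At all other sites let $\pi_t(x,x\pm1):=1/2$. Put $V_t:=0$ for large $t$, and
$$V_t(x):=\sum_{x'}\pi_t(x,x')V_{t+1}(x')
+\#\{\text{sources }(t,y):y\le x\}+\#\{\text{sources }(t,y):y<x\}.$$
By downward induction, $V_t$ is nondecreasing and $0\le V_t\le2N$. Write
$V_t[x,z]:=V_t(z)-V_t(x)$. For $x<z$,
\begin{equation}\label{super}
V_t[x,z]\ge\sum_{x',z'}\pi_t(x,x')\pi_t(z,z')V_{t+1}[x',z']
+\mathbf 1\{[x,z]\text{ contains a source at time }t\}.
\end{equation}
Every term is nonnegative, since $x'\le x+1\le z-1\le z'$.

\begin{lemma}\label{concave}
Let $x\le z$ and $v:=V_t[x,z]<1$. Then $F_t$ does not take both signs on $[x,z]$.
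Moreover, at every site $y=(1-\theta)x+\theta z$ with $0<\theta<1$,
$$|F_t(y)|\ge(1-v)\,|F_t(x)|^{1-\theta}|F_t(z)|^\theta .$$
\end{lemma}
\begin{proof}
We prove by downward induction on $t$ the assertion about signs, together with
\begin{equation}\label{twopoint}
|F_t(y)F_t(y')|\ge(1-v)|F_t(x)F_t(z)|\qquad(y,y'\in[x,z],\ y+y'=x+z).
\end{equation}
Both are trivial for large $t$ and for $x=z$, so let $x<z$. By \eqref{super},
$[x,z]$ contains no source, and there are $x',z'$ with
$\pi_t(x,x')\pi_t(z,z')>0$ and $V_{t+1}[x',z']<1$. Replacing $F$ by $-F$ if
necessary, we may assume that $F_{t+1}\ge0$ on $[x',z']\supset[x+1,z-1]$. Then
$F_t\ge0$ at the interior sites of $[x,z]$, by \eqref{heat}. If $F_t(x)$ were
negative, \eqref{trans} would give $F_{t+1}(x')<0$. The same applies to $z$. So
$F_t\ge0$ on $[x,z]$.

In \eqref{twopoint} we may assume $x<y,y'<z$ and $F_t(x)F_t(z)>0$. For
$i,j\in\{-1,1\}$, the points $y+i$ and $y'+j$ lie in
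$[x+1,z-1]\subset[x+i,z+j]$, and their sum is $(x+i)+(z+j)$. The induction
hypothesis and \eqref{trans} give
\begin{align*}
F_t(y)F_t(y')&=\tfrac14\sum_{i,j}F_{t+1}(y+i)F_{t+1}(y'+j)\\
&\ge\tfrac14\sum_{i,j}\bigl(1-V_{t+1}[x+i,z+j]\bigr)_+\,|F_{t+1}(x+i)F_{t+1}(z+j)|\\
&\ge F_t(x)F_t(z)\sum_{i,j}\pi_t(x,x+i)\pi_t(z,z+j)\bigl(1-V_{t+1}[x+i,z+j]\bigr).
\end{align*}
By \eqref{super} the last sum is at least $1-v$. This completes the induction.

For the stated inequality, assume $F_t(x)F_t(z)\ne0$. By \eqref{twopoint}, $F_t$
has no zero on $[x,z]$. Let $u$ be $\log|F_t|$ minus its affine interpolant at $x$
and $z$, and let $u$ attain its minimum at $y_0$. By symmetry we may assume
$2y_0-x\le z$. Then \eqref{twopoint}, applied on $[x,2y_0-x]$, gives
$$2u(y_0)\ge\log(1-v)+u(x)+u(2y_0-x)\ge\log(1-v)+u(y_0).$$
Thus $u\ge\log(1-v)$.
\end{proof}

The next lemma, needed only for $p=\infty$, is proved in Section \ref{onjump}.

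\begin{lemma}\label{jump}
There is an absolute integer constant $K>1$ with the following property. Let $c$
be even and let $r$ be a positive multiple of $16$. Suppose that $1\le F_0\le2$ on
one of the intervals $[c-Kr,c-r]$, $[c+r,c+Kr]$, and $-2\le F_0\le-1$ on the
other. Then $V_0$ increases by more than $1/20$ on one of them.
\end{lemma}

\subsection{Passage to the limit}
\begin{theorem}\label{shape}
For every real $f\in\Gbar_N$ there is a set $\Xi\subset\R$ of at most $40N$ points
with the following properties.
\begin{enumerate}
\item[(a)] On each component $J$ of $\R\setminus\Xi$, the function $f$ does not
take both signs, and
$$|f((1-\theta)x+\theta z)|\ge\tfrac12|f(x)|^{1-\theta}|f(z)|^\theta
\qquad(x,z\in\overline J,\ 0<\theta<1).$$
\item[(b)] Let $c\in\R$ and $a,r>0$. If $a<f<2a$ on one of the intervals
$[c-Kr,c-r]$, $[c+r,c+Kr]$, and $-2a<f<-a$ on the other, then $\Xi$ meets one of
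them.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g=\sum A_j\exp(-(\cdot-c_j)^2/\sigma_j^2)\in\G_N$ be real and let $h>0$ be
small. Let $t_j$ and $x_j$ be even integers nearest to $\sigma_j^2/(2h^2)$ and
$c_j/h$. With $W$ the simple random walk started at $0$, set
$$F_t(x):=\sum_{j:\,t_j\ge t}A_j\sqrt{\pi t_j/2}\ \Prob[x+W_{t_j-t}=x_j].$$
This satisfies \eqref{heat} except at the sites $(t_j,x_j)$. The de
Moivre--Laplace theorem says that
$\sqrt{\pi t/2}\,\Prob[W_t=y]-e^{-y^2/(2t)}\to0$ as $t\to\infty$, uniformly over
$y$ of the parity of $t$. Hence $\sup_{x\in2\Z}|F_0(x)-g(hx)|\to0$ as $h\to0$. By a
diagonal argument, there are $h_\nu\to0$ and lattice functions $F^\nu$, each with
at most $N$ sources, such that $\sup_{x\in 2\Z}|F^\nu_0(x)-f(h_\nu x)|\to0$.

For $1\le i\le40N$ let
$\xi_i^\nu:=\inf\{h_\nu x:V^\nu_0(x)\ge i/20\}\in[-\infty,\infty]$. If
$[h_\nu x,h_\nu z]$ contains none of these points, then $V_0^\nu[x,z]<1/20$. Pass to
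a subsequence along which every $\xi_i^\nu$ converges in $[-\infty,\infty]$, and
let $\Xi$ be the set of finite limits. A compact interval that misses $\Xi$ has a
neighborhood that contains no $\xi_i^\nu$ for large $\nu$. Now (a) follows from
Lemma \ref{concave} by approximating the points involved by sites, and it extends
to $\overline J$ by continuity. The strict inequalities in (b) persist on slightly
larger intervals, so (b) follows from Lemma \ref{jump} applied to $F^\nu/a$.
\end{proof}

\subsection{Piecewise polynomial approximation of a network}
Fix $k\ge1$. Let $\Sp_n$ consist of the functions that are polynomials of degree
less than $k$ on each of at most $n$ disjoint bounded intervals and vanish
elsewhere.

\begin{proposition}\label{spline}
Let $0<p\le\infty$, and let $g$ be a real Schwartz function with
$g^{(k)}\in\Gbar_N$. For every integer $n\ge1$ there is a real $S\in\Sp_{CnN}$ with
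$\|g-S\|_p\le Cn^{-k}\|g\|_p$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{shape} to $h:=g^{(k)}$. It suffices to construct $S$ on each
component $J$, with $Cn$ pieces and
$\|g-S\|_{L_p(J)}\le Cn^{-k}\|g\|_{L_p(J)}$. If $h=0$ on $J$, take $S=g$.
Otherwise let $M:=\max_{\overline J}|h|=|h(x_0)|$. Let $J_0$ be the convex hull of
$\{x\in\overline J:|h(x)|\ge M/4\}$, and $\ell:=|J_0|\in(0,\infty)$.

By Theorem \ref{shape}(a), $|h|\ge M/8$ on $J_0$. So the $k$th difference of $g$
with step $\ell/(2k)$ has modulus at least $cM\ell^k$ on the left half of $J_0$.
Hence
\begin{equation}\label{local}
M\ell^{k+1/p}\le C\|g\|_{L_p(J)} .
\end{equation}
If $z\in J$ and $\theta:=2\ell/|z-x_0|<1$, the point $(1-\theta)x_0+\theta z$ lies
outside $J_0$. Thus $M/4\ge\frac12M^{1-\theta}|h(z)|^\theta$, that is,
$|h(z)|\le2^{-1/\theta}M$. It follows that
$$|h(z)|\le2M\,2^{-|z-x_0|/(2\ell)}\qquad(z\in J).$$

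For $1\le i\le n$, cut $[x_0+(i-1)\ell,x_0+i\ell]$ into $\lceil n/i^2\rceil$ equal
parts, and leave $[x_0+n\ell,\infty)$ uncut. Do the same to the left of $x_0$, and
intersect with $J$. This gives at most $Cn$ pieces. On a piece $U$, let $S$ be the
Taylor polynomial of $g$ of degree $k-1$ at the endpoint farther from $x_0$. If
that endpoint is infinite, let $S=0$. The integral form of the remainder gives,
for $x\in U$,
$$|g(x)-S(x)|\le CM\min(|U|,\ell)^k\,2^{-|x-x_0|/(2\ell)}
\le CM\ell^kn^{-k}\,2^{-|x-x_0|/(4\ell)}.$$
Take the $L_p(J)$ norm and use \eqref{local}.
\end{proof}

\subsection{On Lemma \ref{jump}}\label{onjump}
We show that on a plateau the weighted walk is comparable to a free one. Two free
walks are likely to meet, but walks in regions of opposite sign cannot.

\begin{proof}[Proof of Lemma \ref{jump}]
Suppose that $V_0$ increases by at most $1/20$ on both intervals. Put
$$D:=(K-1)r,\qquad L:=80^5,\qquad\kappa:=1/(1280L),\qquad T:=\lfloor\kappa D^2\rfloor .$$
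Let $[x,z]$ be the interval on which $1\le F_0\le2$, and let $y$ be its midpoint.
We claim that a simple random walk started at either endpoint stays in $\{F>0\}$
up to time $T$ with probability at least $1/(2L)$.

Let $X_t$ and $Z_t$ be independent chains with transitions $\pi_t$, started at $x$
and $z$. Call a path $(\gamma_0,\dots,\gamma_t)$ of either chain \emph{admissible}
if it has positive probability and meets no source before time $t$. By
\eqref{trans}, $F>0$ along such a path, and its probability is at most
$2^{-t}F_t(\gamma_t)$. Let $\Gamma$ be a family of admissible paths from $x$, none
extending another, each ending where $F\le\lambda$. Then
\begin{equation}\label{ratio}
\Prob[X\text{ begins with a path in }\Gamma]\le
\lambda\,\Prob[x+W\text{ begins with a path in }\Gamma].
\end{equation}
The same holds for $Z$. We exclude three events.
\begin{enumerate}
\item[(i)] $V_t[X_t,Z_t]\ge1/2$ at some time before the chains meet. By
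\eqref{super}, this quantity, stopped at the meeting time, is a nonnegative
supermartingale. So the event has probability at most $1/10$.
\item[(ii)] One of the chains has an admissible initial segment ending where
$F<1/10$. Applying \eqref{ratio} to the shortest such segments bounds the
probability by $2/10$.
\item[(iii)] One of the chains has an admissible initial segment of length at most
$T$ that ends where $F\le L$, at distance at least $D/8$ from its start. By
Kolmogorov's inequality, $\Prob[\max_{t\le T}|W_t|\ge D/8]\le64\kappa$. So
\eqref{ratio} bounds the probability by $128L\kappa=1/10$.
\end{enumerate}
With probability at least $1/2$, none of these occurs. In that case we show, by
induction on $t\le T$, that both segments of length $t$ are admissible and that
$$F_t(X_t),F_t(Z_t)\le L,\qquad|X_t-x|,|Z_t-z|<D/8 .$$

Assume this for all earlier times. Up to time $t$ the displacements are at most
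$D/8$, so the chains have not met. Since (i) fails, \eqref{super} shows that no
source lies on or between them up to time $t$. Thus the segments are admissible,
and $F>0$ between them by Lemma \ref{concave}. In particular, $F$ is positive and
satisfies \eqref{heat} on the rectangle $|\xi-y|\le3D/8$, $0\le t'\le t$.

Stop the walk $y+W$ at time $t$ or when its displacement reaches $D/8$. The latter
has probability at most $64\kappa\le1/2$. Optional stopping gives
$$2\ge F_0(y)\ge\tfrac12\min_{|\xi-y|<D/8}F_t(\xi).$$
So $F_t(\xi)\le4$ for some such $\xi$. We have $\xi=(1-\theta)X_t+\theta Z_t$ with
$1/5\le\theta\le4/5$. By Lemma \ref{concave},
$$\bigl(10F_t(X_t)\bigr)^{1-\theta}\bigl(10F_t(Z_t)\bigr)^\theta\le80 .$$
Both factors are at least $1$, because (ii) fails. Hence
$F_t(X_t),F_t(Z_t)\le L$. Since (iii) fails, both displacements are less than
$D/8$. This completes the induction. The claim now follows from \eqref{ratio},
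applied to the admissible paths of length $T$ that end where $F\le L$.

Apply the claim to $F$ on one interval and to $-F$ on the other. With probability
at least $1/(4L^2)$, independent simple random walks from $c-r$ and $c+r$ stay in
regions of opposite sign up to time $T$, and so do not meet. By the reflection
principle, the probability of not meeting is at most $Cr/\sqrt{T+1}\le C'/(K-1)$,
with $C'$ absolute. This is a contradiction when $K$ is large.
\end{proof}

\section{Inverse Estimates for $p<\infty$}
\subsection{Wavelet Coefficients and Local Oscillation}
Let $3I$ be the interval concentric with $I$ and three times as long, and put
$$\omega_I(f):=\inf_{\deg P<k}\frac1{|3I|}\int_{3I}|f-P| .$$
For bounded $f$, $1\le p\le\infty$ and $\tau\le1$ we have
\begin{equation}\label{osc}
\sum_Ia_I^\tau\le C\sum_I\bigl(|I|^{1/p}\omega_I(f)\bigr)^\tau .
\end{equation}
To see this, let $I_n$ be the $n$th dyadic ancestor of $I=I_0$, and let $P_n$ attain
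$\omega_{I_n}(f)$. Comparing successive polynomials shows that the mean of
$|f-P_0|$ over $3I_n$ is at most $C2^{nk}\sum_{i\le n}\omega_{I_i}(f)$. Now $\psi_I$
annihilates $P_0$, and outside $3I_{n-1}$ it is $O(2^{-nR})$ for every $R$. Hence
$|\lambda_I(f)|\le C_R\sum_{n\ge0}2^{-nR}\omega_{I_n}(f)$ for every $R$. Each
interval is the $n$th ancestor of $2^n$ others, so \eqref{osc} follows on taking
$R>1/\tau$.

\subsection{The Bernstein Inequality}
\begin{theorem}\label{bern_p}
Let $d=1$, $s>0$ and $1/\tau=s+1/p$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $|g|_{B^s_{\tau,\tau}}\le CN^s\|g\|_p$ for all
$g\in\G_N$.
\item[(b)] If $0<p\le1$, the inequality
$|g|_{B^s_{\tau,\tau}}\le CN^s\|g\|_{H_p}$ holds for all $N$ and all
$g\in\G_N\cap H_p$ if and only if $1/p$ is not an integer.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $g$ is real.

(a) Fix $k>s$. We prove the inequality, more generally, for every real Schwartz
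function $g$ with $g^{(k)}\in\Gbar_N$.

First let $\tau\le1$. Consider $u=P\chi_J$, where $J$ is a bounded interval and
$\deg P<k$. Then $\omega_I(u)$ vanishes unless $3I$ contains an endpoint of $J$,
which happens for boundedly many $I$ of each length. Also
$\omega_I(u)\le\|u\|_\infty\min(1,|J|/|I|)$. Since $1<p<\infty$, \eqref{osc} gives
$|u|_{\tau,\tau}\le C|J|^{1/p}\|u\|_\infty\le C\|u\|_p$. By subadditivity and
H\"older's inequality,
$$|S|_{\tau,\tau}\le Cn^s\|S\|_p\qquad(S\in\Sp_n).$$
Proposition \ref{spline} provides $S_j\in\Sp_{C2^jN}$ with
$\|g-S_j\|_p\le C2^{-jk}\|g\|_p$. With $S_{-1}:=0$,
$$|g|_{\tau,\tau}^\tau\le\sum_{j\ge0}|S_j-S_{j-1}|_{\tau,\tau}^\tau
\le C\sum_{j\ge0}\bigl((2^jN)^s2^{-jk}\|g\|_p\bigr)^\tau\le C\bigl(N^s\|g\|_p\bigr)^\tau .$$

Now let $1<\tau<p$. The case $\tau=1$ gives $a_n^*\le CN^{1-1/p}n^{-1}\|g\|_p$. For
any set $\Lambda$ of $n$ intervals, \eqref{demo} for $|\psi_I|$ and the conjugate
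exponent $p'$ gives
$$\sum_{I\in\Lambda}a_I\le\|g\|_p\Bigl\|\sum_{I\in\Lambda}|I|^{-1/p'}|\psi_I|\Bigr\|_{p'}
\le Cn^{1/p'}\|g\|_p .$$
So also $a_n^*\le Cn^{-1/p}\|g\|_p$. Use this bound for $n\le N$ and the previous
one for $n>N$, and sum the $\tau$th powers.

(b) Let $m<1/p<m+1$ with $m\ge1$ an integer, and define $p^*\in(1,\infty)$ by
$1/p^*=1/p-m$. Let $\|g\|_{H_p}=1$. The moments of $g$ of order less than $m$
vanish, so $g=u^{(m)}$ for a Schwartz function $u$. We use the identification
$H_p=F^0_{p,2}$ and the fact that differentiation is an isomorphism lowering
smoothness by one in both homogeneous scales \cite[Ch.~5]{Tr}. They give
$$|u|_{F^m_{p,2}}\le C,\qquad|g|_{B^s_{\tau,\tau}}\le C|u|_{B^{s+m}_{\tau,\tau}} .$$
By Theorem \ref{direct} in $L_{p^*}$, there are real $g_j\in\G_{2^j}$, $j\ge0$, with
$\|u-g_j\|_{p^*}\le C2^{-jm}$. This also holds for $g_{-1}:=0$. Choose $l$ with
$N\le2^l<2N$ and write
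$$u=(u-g_l)+\sum_{j=0}^l(g_j-g_{j-1}).$$
For $k>s+m$ we have $(u-g_l)^{(k)}\in\Gbar_{CN}$. So the general form of (a), with
$p^*$ and $s+m$, applies to every term. Since $\tau<1$,
$$|u|^\tau_{B^{s+m}_{\tau,\tau}}\le C\sum_{j=0}^l\bigl(2^{j(s+m)}2^{-jm}\bigr)^\tau\le CN^{s\tau}.$$

Finally let $1/p=m$ be an integer. Put $\Phi(x):=e^{-x^2}$ and
$f_n:=D^{m-1}\bigl(2^n\Phi(2^n\cdot)-\Phi\bigr)$. Then
$f_n=\sum_{j=1}^n2^{jm}u(2^j\cdot)$, where
$u:=D^{m-1}(\Phi-\frac12\Phi(\cdot/2))\in H_p$. Hence $\|f_n\|_{H_p}\le Cn^{1/p}$.
There is an integer $i$ with $\psi^{(m-1)}(-i)\ne0$, since otherwise all wavelet
coefficients of $\delta^{(m-1)}$ would vanish. For $I=2^{-j}[i,i+1]$, integration by
parts shows that $a_I(f_n)\to\sqrt\pi\,|\psi^{(m-1)}(-i)|$ as $j$ and $n-j$ tend to
infinity. So $|f_n|_{B^s_{\tau,\tau}}\ge cn^{1/\tau}$ for large $n$, and the quotient
of the two norms is unbounded. Replacing $D^{m-1}$ by a difference quotient gives
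elements of $\G_{2m}$ whose moments of order less than $m$ vanish. They tend to
$f_n$ in the Schwartz space, hence in $H_p$. By Fatou's lemma, the inequality fails
already for $N=2m$.
\end{proof}

\section{Inverse Estimates in $L_\infty$}
The preceding argument fails for $p=\infty$, because a jump has wavelet
coefficients of the same size at all scales. We must bound the total number of
scales at which a network resembles a jump.

\subsection{The Bernstein Inequality}
\begin{lemma}\label{count}
Let $0<\tau\le1$ and $k\ge4/\tau$. If $g\in\G_N$ is real and $\|g\|_\infty\le1$,
then
$$\#\{I\in\D:\omega_I(g)>\eps\}\le CN\eps^{-\tau/2}\qquad(0<\eps\le1).$$
\end{lemma}

\begin{theorem}\label{bern_inf}
Let $d=1$, $s>0$ and $\tau=1/s$. Then $|g|_{B^s_{\tau,\tau}}\le CN^s\|g\|_\infty$ for
all $g\in\G_N$.
\end{theorem}
\begin{proof}
Assume that $g$ is real and $\|g\|_\infty=1$, so that $\omega_I(g)\le1$. If
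$\tau\le1$, Lemma \ref{count} with $\eps=2^{-j}$ gives
$\sum\omega_I(g)^\tau\le CN\sum_{j\ge0}2^{-j\tau/2}$. By \eqref{osc},
$\sum a_I^\tau\le CN$. The case $\tau>1$ follows from the case $\tau=1$, since
$a_I\le C$.
\end{proof}

\subsection{On Lemma \ref{count}}
\begin{proof}[Proof of Lemma \ref{count}]
By Proposition \ref{spline}, there is a real piecewise polynomial $S$ with
$n\le CN\eps^{-\tau/4}$ knots and $\|g-S\|_\infty\le\eps/100$. The knots divide $\R$
into open intervals, which we call \emph{gaps}. We have $|S|\le2$, and $S=0$ on the
unbounded gaps.

Let $Q$ be a closed interval, possibly a point, whose endpoints are knots. Let
$\delta_Q$ be its length, and let $r_Q$ be the length of the shorter of the two
gaps adjacent to it. Let $S_Q^\pm$ be the limits of $S$ at the right and left ends
of $Q$ from within these gaps, and put $c_Q:=(S_Q^++S_Q^-)/2$. Set $M:=C_1/\eps$. By
Markov's inequality we can fix $C_1\ge\max(100,2K)$ so large that
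\begin{equation}\label{flat}
|g(x)-S_Q^\pm|\le\eps/50\qquad\text{if }0<\dist(x,Q)\le3r_Q/M,
\end{equation}
with the sign given by the side of $Q$ on which $x$ lies. Call $Q$ a \emph{jump} if
$\delta_Q<r_Q/M^2$ and $|S_Q^+-S_Q^-|>\eps$. A jump has $r_Q<\infty$.

\emph{Step 1: reduction to jumps.}
Let $\omega_I(g)>\eps$ and $\ell:=\ell(I)$. Then $3I$ contains a knot. Remove from
$\R$ all gaps longer than $M\ell$. The components of what remains are intervals $Q$
with $r_Q>M\ell$, and $3I$ meets exactly one of them.

Suppose $\delta_Q\ge\ell/M$. Then $\sum_{J\subset Q}\min(1,M|J|/\ell)\ge1$, the sum
being over gaps. The number of $I$ of length $\ell$ for which $3I$ contains a knot
of $Q$ is at most
$$C\Bigl(1+\sum_{J\subset Q}\min(1,|J|/\ell)\Bigr)\le C\sum_{J\subset Q}\min(1,M|J|/\ell).$$
Sum over $Q$ and over dyadic $\ell$. A gap $J$ occurs only when $\ell\ge|J|/M$, so it
contributes at most $C\log M$. Thus there are at most $Cn\log M$ intervals of this
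kind.

Suppose instead that $\delta_Q<\ell/M$. Comparing $g$ with the constant $c_Q$ and
using \eqref{flat}, we get
$\eps<\omega_I(g)\le\frac12|S_Q^+-S_Q^-|+\eps/50+1/M$. Hence $Q$ is a jump. Each
pair $(Q,\ell)$ accounts for boundedly many $I$. It remains to count the pairs
$(Q,\ell)$ in which $Q$ is a jump, $\ell$ is a power of $2$, and
\begin{equation}\label{pairs}
M\delta_Q<\ell<r_Q/M .
\end{equation}

\emph{Step 2: centering the jumps.}
Two jumps are nested or disjoint. Otherwise each would contain a gap adjacent to
the other, giving $r_Q\le\delta_{Q'}<r_{Q'}\le\delta_Q<r_Q$. So there are at most
$2n$ jumps. Let
$$U_Q:=\{x:\delta_Q<\dist(x,Q)<r_Q/M\}.$$
Let $\zeta_Q$ be a shifted dilate of a fixed smooth cutoff, equal to $1$ within
distance $r_Q/8$ of $Q$ and to $0$ at distance $r_Q/4$ or more. If
$Q'\subsetneq Q$, then $r_{Q'}\le\delta_Q$. If $Q$ and $Q'$ are disjoint, then
$\dist(Q,Q')\ge\max(r_Q,r_{Q'})$. It follows that the sets $U_Q$ are pairwise
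disjoint. It also follows that on $U_Q$ we have $\zeta_{Q'}=1$ if $Q'\supset Q$, and
$\zeta_{Q'}=0$ otherwise.

Let $\widehat Q$ be the smallest jump strictly containing $Q$, with
$c_{\widehat Q}:=0$ if there is none. By telescoping, the function
$H_0:=\sum_Q(c_Q-c_{\widehat Q})\zeta_Q$ equals $c_Q$ on each $U_Q$. By Lemma
\ref{smooth}, with $p=\infty$ and the exponent $\tau/4$, we have
$\|H_0\|_{\B_{\tau/4}}\le Cn^{4/\tau}$. So Proposition \ref{jackson} gives a real
$H\in\G_{N'}$ with
$$\|H-H_0\|_\infty\le\eps/100,\qquad N'\le Cn\eps^{-\tau/4}.$$

\emph{Step 3: counting.}
Let $\Xi$ be the set given by Theorem \ref{shape} for $f:=g-H\in\G_{N+N'}$. Take a
pair satisfying \eqref{pairs}, and let $c$ be the midpoint of $Q$. Since $M\ge2K$,
the two intervals $c\pm[\ell/K,\ell]$ lie in $U_Q$. On them $f$ is within
$3\eps/100$ of $\pm b$, where $b:=(S_Q^+-S_Q^-)/2$ and $|b|>\eps/2$. Theorem
\ref{shape}(b), with $a=\frac34|b|$, yields a point $\xi\in\Xi\cap U_Q$ with
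$\ell/K\le|\xi-c|\le\ell$. The point $\xi$ determines $Q$, and it leaves at most
$1+\log_2K$ choices for $\ell$. So there are at most $C(N+N')$ pairs. Altogether we
have counted at most $C(n\log M+N+N')\le CN\eps^{-\tau/2}$ intervals.
\end{proof}

\section{The Approximation Classes}
For $s>0$ and $0<r\le\infty$, let $\A^s_r(L_p)$ be the class of $f$ for which
$$\|f\|_{\A^s_r(L_p)}:=\bigl\|(N^{s-1/r}E_{N-1}(f)_p)_{N\ge1}\bigr\|_{\ell_r}<\infty .$$
In particular, $\A^s_\infty(L_p)$ consists of the functions with
$E_N(f)_p=O(N^{-s})$.

\begin{theorem}\label{classes}
Let $d=1$, $s>0$, $0<r\le\infty$ and $1/\tau=s+1/p$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, or if $p=\infty$ and $s>1$, then
$\|f\|_{\A^s_r(L_p)}\sim|f|_{\tau,r}$. In particular,
$\A^s_\tau(L_p)=B^s_{\tau,\tau}$.
\item[(b)] If $p=\infty$ and $s\le1$, then $\A^s_r(L_\infty)$ is the real
interpolation space $(C_0,B^2_{1/2,1/2})_{s/2,r}$.
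\item[(c)] If $0<p<\infty$ and $k>s$, then $\A^s_r(L_p)$ coincides with the
corresponding class for approximation by the free-knot piecewise polynomials
$\Sp_N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Choose $0<s_1<s<s_2$, with $s_1>1$ if $p=\infty$. Let $\tau_1,\tau_2$ be the
corresponding exponents, $\delta:=\min(s-s_1,s_2-s)$, and
$\alpha_i:=2^{i/\tau}a^*_{2^i}$. Apply Theorem \ref{direct}(a) with $s_2$ to the
$2^j$ largest terms of the wavelet expansion, and with $s_1$ to the rest. This gives
$$2^{js}E_{2^{j+1}}(f)_p\le C\sup_{i\ge0}2^{-\delta|i-j|}\alpha_i .$$
Taking $\ell_r$ norms, and using $\|f\|_p\le C|f|_{\tau,\infty}$, we get
$\|f\|_{\A^s_r(L_p)}\le C|f|_{\tau,r}$.

Conversely, choose $g_i\in\G_{2^i-1}$ so that the numbers
$\beta_i:=2^{is}\|f-g_i\|_p$ have $\ell_r$ norm at most $C\|f\|_{\A^s_r(L_p)}$. We
have
$$a^*_{2^{j+1}}\le2^{-j/\tau_2}|g_j|_{\tau_2,\tau_2}+2^{-j/\tau_1}|f-g_j|_{\tau_1,\tau_1}.$$
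Expand $g_j$ and $f-g_j$ in the differences $g_{i+1}-g_i$, and apply Theorem
\ref{bern_p} or Theorem \ref{bern_inf} to each difference. With
$\rho:=\min(1,\tau_2)$ we obtain
$\alpha_{j+1}^\rho\le C\sum_i(2^{-\delta|i-j|}\beta_i)^\rho$. Also
$\alpha_0\le C\beta_0$. Hence
$|f|_{\tau,r}\le C\|(\alpha_i)\|_{\ell_r}\le C\|(\beta_i)\|_{\ell_r}$.

(b) We use the standard principle \cite[Ch.~7, \S9]{DL}: if $Y$ is continuously
embedded in $X$, and Jackson and Bernstein inequalities of order $\sigma$ hold for
the pair $(X,Y)$, then the approximation class $\A^s_r$ in $X$ equals
$(X,Y)_{s/\sigma,r}$ for $0<s<\sigma$. Theorems \ref{direct} and \ref{bern_inf} verify
these hypotheses for $X=C_0$, $Y=B^2_{1/2,1/2}$ and $\sigma=2$.

(c) For $n,N\ge1$, $g\in\G_N$ and $S\in\Sp_N$ we claim that
\begin{equation}\label{both}
\dist_p(g,\Sp_n)\le C(N/n)^k\|g\|_p,\qquad E_n(S)_p\le C(N/n)^k\|S\|_p .
\end{equation}
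The first inequality is Proposition \ref{spline}. For the second, let
$1/\rho=k+1/p$. A smooth Whitney partition of unity on $J$ writes a polynomial
piece $P\chi_J$ as a sum of functions $u_I$ with $\|u\|_*\le C\|P\|_{L_\infty(J)}$.
Here $\ell(I)\le|J|$, and there are boundedly many $I$ of each length. By Lemma
\ref{smooth}, $\|P\chi_J\|_{\B_\rho}\le C\|P\|_{L_p(J)}$. H\"older's inequality then
gives $\|S\|_{\B_\rho}\le CN^k\|S\|_p$, and Proposition \ref{jackson} applies.

Now let $f_i$ be approximants to $f$ from either family, of size $2^i-1$, with
$f_0=0$. Choose $\gamma>0$ with $(1-\gamma)k>s$. For $i<j$, use \eqref{both} to
approximate $f_{i+1}-f_i$ from the other family, with size
$\lceil2^{j-\gamma(j-i)}\rceil$. The total size is at most $C2^j$. With
$\mu:=\min(1,p)$, the $\mu$th power of the resulting error for $f$ is at most
$$C\sum_{i\le j}\bigl(2^{-(1-\gamma)k(j-i)}\|f-f_i\|_p\bigr)^\mu .$$
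Multiplying the error by $2^{js}$ and taking $\ell_r$ norms shows that each class is
contained in the other.
\end{proof}

\end{document}
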